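\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Ran}{\operatorname{Ran}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Pro}{Proposition}

\title[Exact Lifshitz asymptotics at the Landau levels]{Exact Lifshitz asymptotics at the Landau levels for alloy type models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We find the leading term of the logarithm of the integrated density of states of a two-dimensional Landau Hamiltonian with an alloy type potential, at any Landau level that is a band edge. When $\pro(\omega_0\le t)\asymp t^\kappa$ and the single site potential decays faster than any Gaussian, this term is $-\frac{\pi\kappa}{b}\ln^2E$, where $b$ is the field and $E$ the distance to the level. We also treat Gaussian tails, isotropic or not, and general laws of the couplings, Bernoulli laws included. For a compactly supported single site potential we compute the second term as well. It is of order $|\ln E|^{3/2}$ and proportional to the perimeter of the convex hull of the support.
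\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}

Fix $b>0$ and let
\[
H_0=(-i\nabla-A)^2-b,\qquad A(x)=\tfrac b2(-x_2,x_1),
\]
act in $L^2(\R^2)$. Its spectrum is formed by the Landau levels $2bq$, $q=0,1,2,\dots$, with eigenprojections $\Pi_q$. We study $H_\omega=H_0+V_\omega$, where
\[
V_\omega(x)=\sum_{\gamma\in\Z^2}\omega_\gamma u(x-\gamma).
\]
Write $D(x,r)$ for the open disk with center $x$ and radius $r$. Our first two hypotheses are:
\begin{itemize}
\item ${\bf H}_1$: $u$ is measurable and $C^{-1}\car_{D(x_0,1/C)}(x)\le u(x)\le Ce^{-|x|^2/C}$ for some $C>0$ and $x_0\in\R^2$.
\item ${\bf H}_2$: the $\omega_\gamma$ are i.i.d., bounded, non-negative and not almost surely zero, and $0$ lies in the support of their law.
\end{itemize}
Thus $0\le V_\omega\le M$ for a constant $M>0$. With $\Lambda=[-\frac12,\frac12)^2$, the integrated density of states (IDS) is
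\[
\cN(\lambda)=\esp\,{\rm Tr}\big(\car_\Lambda\car_{(-\infty,\lambda)}(H_\omega)\car_\Lambda\big).
\]
We fix $q$ and require that the level $2bq$ remain a band edge:
\begin{itemize}
\item ${\bf H}_3$: there is $\delta>0$ such that, for each $t\in[0,1]$, the operator $H_0+tV_\omega$ almost surely has no spectrum in $(2bq-\delta,2bq)$.
\end{itemize}
This always holds for $q=0$, and it holds for all $q$ if $M<2b$. When the support of $\omega_0$ is an interval, it just says that $2bq$ is a lower edge of the almost sure spectrum, because that spectrum increases with the support of the law (see \cite{PF}). We are interested in
\[
n_q(E)=\cN(2bq+E)-\cN(2bq),\qquad E\downarrow0.
\]

Suppose that $M<2b$, that the support of $\omega_0$ is an interval and that $\pro(\omega_0\le t)\sim Ct^\kappa$ as $t\downarrow0$. In this setting Klopp and Raikov \cite{KR} conjectured that
\begin{equation}\label{klopp}
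\lim_{E\downarrow0}\frac{\ln|\ln n_q(E)|}{\ln|\ln E|}=2,
\end{equation}
and showed that the upper limit is at most $2$. Klopp \cite{K} proved \eqref{klopp}. To our knowledge this is the most precise result for the model; it determines $\ln n_q(E)$ up to a factor $|\ln E|^{o(1)}$. Here we obtain the asymptotics of $\ln n_q(E)$ itself.

The law of the couplings enters through
\[
\Phi(s)=-\ln\pro(\omega_0\le e^{-s}),\qquad I(L)=\int_0^L\Phi(s)\,ds .
\]
Given a positive definite $2\times2$ matrix $\Gamma$, we say that $u$ \emph{has covariance $\Gamma$} if
\[
\ln u(x)=-\tfrac12\langle\Gamma^{-1}x,x\rangle+o(|x|^2),\qquad|x|\to\infty .
\]
We say that $u$ has covariance $\Gamma=0$ if $|x|^{-2}\ln u(x)\to-\infty$, for instance if $u$ has compact support. Set
\[
\ell(\Gamma)=\frac\pi b\Big(1+\sqrt{\det(1+2b\Gamma)}\Big),\qquad\text{so that}\quad\ell(0)=\frac{2\pi}b .
\]

\begin{Th}\label{T1}
Assume ${\bf H}_1$--${\bf H}_3$ and let $\eta\in(0,1)$. If $u$ has covariance $\Gamma$, then, for all small $E>0$,
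\begin{equation}\label{main}
\ell(\Gamma)\,I\big((1-\eta)|\ln E|\big)\le-\ln n_q(E)\le\ell(\Gamma)\,I\big((1+\eta)|\ln E|\big).
\end{equation}
For a general $u$ satisfying ${\bf H}_1$, the first inequality holds with $\Gamma=0$, and the second with any $\Gamma>0$ such that $\ln u(x)\le-\frac12\langle\Gamma^{-1}x,x\rangle+o(|x|^2)$.
\end{Th}

No regularity of the law is assumed. If $\Phi(2s)=O(\Phi(s))$ at infinity, \eqref{main} says that $\ln n_q(E)\sim-\ell(\Gamma)I(|\ln E|)$. In particular, if $\ln\pro(\omega_0\le t)\sim\kappa\ln t$, as in \cite{K,KR}, then
\begin{equation}\label{power}
\lim_{E\downarrow0}\frac{\ln n_q(E)}{\ln^2E}=-\frac{\pi\kappa}{2b}\Big(1+\sqrt{\det(1+2b\Gamma)}\Big).
\end{equation}
If instead $\pro(\omega_0=0)=p>0$, then $n_q(E)=E^{\ell(\Gamma)|\ln p|+o(1)}$. The constants do not depend on $q$.

For compactly supported $u$ we can go one order further.

\begin{Th}\label{T2}
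Assume ${\bf H}_1$--${\bf H}_3$, that $u$ has compact support, and that $\pro(\omega_0\le t)\asymp t^\kappa$ as $t\downarrow0$ for some $\kappa>0$. Let $K$ be the convex hull of the essential support of $u$ and $\Per(K)$ its perimeter. Then, as $E\downarrow0$,
\[
\ln n_q(E)=-\frac{\pi\kappa}b|\ln E|^2-\frac{2\sqrt2\,\kappa}{3\sqrt b}\Per(K)\,|\ln E|^{3/2}+o\big(|\ln E|^{3/2}\big).
\]
\end{Th}

For an arbitrary $u$ satisfying ${\bf H}_1$ and a law as in \eqref{power}, Theorem~\ref{T1} yields $\ln n_q(E)\asymp-\ln^2E$, and we do not identify a constant. In this generality there is none:

\begin{Pro}\label{P}
There are a radial $u$ and a uniform law satisfying ${\bf H}_1$--${\bf H}_3$ for which $\ln n_q(E)/\ln^2E$ has no limit as $E\downarrow0$.
\end{Pro}

If the couplings are non-positive and the gap in ${\bf H}_3$ lies above $2bq$, both theorems hold for the mass that $d\cN$ gives to $(2bq-E,2bq]$, with $|\omega_0|$ in place of $\omega_0$. The sign matters only in Lemmas~\ref{Lup} and~\ref{Llow}, where one reverses the operator inequalities.

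Exact constants were known for Poisson impurities of intensity $\nu$, at the bottom of the spectrum. There $\ln\cN(E)\sim-\nu\,\ell(\Gamma)|\ln E|$. This was proved by Erd\H os \cite{E1} for compact support, by Hupfer, Leschke and Warzel \cite{HLW} for $\Gamma=0$, and by Erd\H os \cite{E2} for scalar $\Gamma>0$. Thus, for scalar $\Gamma$, our constant is the one found in these papers. Their upper bounds rest on the enlargement of obstacles, which we do not use.

Our argument runs as follows. A state in the $q$-th level is described by an entire function $F$, and $\ln|F|$ is subharmonic. After rescaling space by $|\ln E|^{1/2}$, these subharmonic functions form a precompact family. Hence only boundedly many shapes of the region where the couplings must be small need to be considered, and an isoperimetric inequality bounds the area of that region from below. That inequality is proved by the level set method of Talenti \cite{T}, as applied to the Fock space by Nicola and Tilli \cite{NT}; isoperimetry also plays a key role in \cite{E1,E2}. Theorem~\ref{T2} follows by analyzing the case of equality in the sub-mean value inequality. The comparison with $\Pi_qV_\omega\Pi_q$ is taken from \cite{KR}, but we carry it out without periodic approximation. Gaussian trial states are the usual tool for lower bounds in this subject (see \cite{HLW}).

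\section{Reduction to a single Landau level}\label{S1}

Throughout, ${\bf H}_1$--${\bf H}_3$ hold, $L=|\ln E|$, $z=x_1+ix_2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The letters $c,C$ denote positive constants independent of $E$. Translating $u$ changes $H_\omega$ by a magnetic translation and does not affect $\cN$, $\Gamma$ or $\Per(K)$. So we assume that $u\ge c$ on $D(0,2r)$ for some $r\in(0,\frac12)$.

The space $\cH_0=\Ran\Pi_0$ consists of the square integrable functions $f=Fe^{-b|z|^2/4}$ with $F$ entire. The normalized $q$-th power of the creation operator,
\begin{equation}\label{J}
Jf=\frac{(2/b)^{q/2}}{\sqrt{q!}}\,e^{-b|z|^2/4}\Big(\partial_z-\frac{b\bar z}2\Big)^qF,
\end{equation}
maps $\cH_0$ unitarily onto $\Ran\Pi_q$ and commutes with all magnetic translations. We extend it by zero on $\cH_0^\perp$. For $f\in\cH_0$ put
\[
m_\gamma(f)=\int u(x-\gamma)|Jf(x)|^2dx,\quad\text{so that}\quad\langle V_\omega Jf,Jf\rangle=\sum_\gamma\omega_\gamma m_\gamma(f).
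\]
The component of $Jf$ with angular momentum $-q$ is a non-zero constant times $F(0)\bar z^qe^{-b|z|^2/4}$. By orthogonality on $D(0,r)$, followed by a magnetic translation,
\begin{equation}\label{local}
|f(x)|^2\le C\int_{D(x,r)}|Jf|^2,\qquad x\in\R^2,\ f\in\cH_0 .
\end{equation}
The case $q=0$ gives the same bound with $f$ in place of $Jf$.

Call a measurable random operator \emph{covariant} if conjugating it by the magnetic translation by $\gamma\in\Z^2$ amounts to shifting $\omega$ by $\gamma$. For non-negative covariant $X$, set $\tau(X)=\esp\,{\rm Tr}(\car_\Lambda X\car_\Lambda)$. Then $\tau(\Pi_j)=b/2\pi$. For bounded covariant $X$ one has $\tau(X^*X)=\tau(XX^*)$, since both equal $\sum_\gamma\esp\|\car_{\Lambda+\gamma}X\car_\Lambda\|^2_{\rm HS}$.

If $X\le Y$ are covariant bounded self-adjoint perturbations of $H_0$, then
\begin{equation}\label{mono}
\tau\big(\car_{(-\infty,\lambda)}(Y)\big)\le\tau\big(\car_{(-\infty,\lambda)}(X)\big).
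\end{equation}
Indeed, let $P_X,P_Y$ be these projections. Then $P_X$ is injective on $\Ran P_Y$, so the partial isometry $U$ in the polar decomposition of $P_XP_Y$ satisfies $U^*U=P_Y$ and $UU^*\le P_X$.

Let $C_0$ be a large constant, to be fixed in the next lemma. We call $f\in\cH_0$ \emph{admissible} if
\[
|f(y)|=1\ \text{ for some }y\in\Lambda,\qquad|f(x)|^2\le C_0\langle x\rangle^3\ \text{ for all }x.
\]
We call a configuration $\omega$ \emph{$E$-favorable} if some admissible $f$ satisfies
\begin{equation}\label{fav}
\omega_\gamma m_\gamma(f)\le C_0E\langle\gamma\rangle^3\qquad\text{for all }\gamma\in\Z^2 .
\end{equation}

\begin{Le}\label{Lup}
One has $\cN(2bq)=qb/2\pi$. Moreover, $C_0$ can be chosen so that $n_q(E)\le\frac b\pi\pro(\mathcal A)$ for every $E\in(0,b)$ and every event $\mathcal A$ containing all $E$-favorable configurations.
\end{Le}

\begin{proof}
Let $\cN_t$ be the IDS of $H_0+tV_\omega$. By ${\bf H}_3$ it is constant on $(2bq-\delta,2bq]$. For $0\le t'-t<\delta/M$, \eqref{mono} gives
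\[
\cN_t\big(2bq-(t'-t)M\big)\le\cN_{t'}(2bq)\le\cN_t(2bq).
\]
So $\cN_t(2bq)$ does not depend on $t\in[0,1]$, and it equals $qb/2\pi$.

Now take $t=\min(1,b/M)$. Since $V_\omega\ge\frac12\Pi_qV_\omega\Pi_q-M(1-\Pi_q)$,
\[
H_\omega\ge H_0+tV_\omega\ge H_0+\tfrac t2\Pi_qV_\omega\Pi_q-b(1-\Pi_q).
\]
Put $E'=2E/t$ and let $Q\le\Pi_0$ be the spectral projection of $J^*V_\omega J|_{\cH_0}$ for $[0,E')$. The spectral projection of the right hand side for $(-\infty,2bq+E)$ is $\sum_{j<q}\Pi_j+JQJ^*$. Hence $n_q(E)\le\tau(Q)$.

We bound $\tau(Q)$ by selecting good points, a device familiar from sampling theory (compare \cite{Ko}). For $f\in\Ran Q$ set
\[
G(y)=\int\frac{|f(x)|^2}{\langle x-y\rangle^3}\,dx+\frac1{E'}\sum_\gamma\frac{\omega_\gamma m_\gamma(f)}{\langle\gamma-y\rangle^3}.
\]
As $\int\langle x\rangle^{-3}dx=2\pi$, we have $\int G\le4\pi\|f\|^2$. Therefore the set $\{y:\ G(y)<8\pi|f(y)|^2\}$ carries at least half of $\int|f|^2$. For $y$ in this set, \eqref{local} and the definition of $G$ give
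\[
|f(x)|^2\le C\langle x-y\rangle^3|f(y)|^2,\qquad\omega_\gamma m_\gamma(f)\le8\pi E'\langle\gamma-y\rangle^3|f(y)|^2 .
\]
If $y\in\Lambda+\alpha$ with $\alpha\in\Z^2$, a magnetic translate of $f/f(y)$ then shows that $(\omega_{\gamma+\alpha})_\gamma$ is $E$-favorable, provided $C_0$ is large enough.

Let $\mathcal O$ be the union of the cells $\Lambda+\alpha$ for which $(\omega_{\gamma+\alpha})_\gamma\in\mathcal A$. We have shown that $Q\le2Q\car_{\mathcal O}Q$. Thus
\[
\tau(Q)\le2\tau(\car_{\mathcal O}Q\car_{\mathcal O})\le2\tau(\car_{\mathcal O}\Pi_0\car_{\mathcal O})=\tfrac b\pi\,\pro(\mathcal A).\qedhere
\]
\end{proof}

\begin{Le}\label{Llow}
Let $f\in\cH_0\setminus\{0\}$ be such that $Jf$ decays exponentially. There is $c>0$ such that, for $E\in(0,\delta)$,
\[
n_q(E)\ge c\,\pro\Big(\sum_\gamma\omega_\gamma m_\gamma(f)\le cE\Big).
\]
\end{Le}

\begin{proof}
Put $\psi=Jf/\|f\|$, $X=H_\omega-2bq$ and $P=\car_{[0,E)}(X)$. Then $X\psi=V_\omega\psi$. On the spectrum of $X$, the function $\lambda+2\lambda^2/\delta$ is non-negative, and it is at least $E$ outside $[0,E)$. Hence
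\[
E\|(1-P)\psi\|^2\le\langle V_\omega\psi,\psi\rangle+\frac2\delta\|V_\omega\psi\|^2\le\Big(1+\frac{2M}\delta\Big)\langle V_\omega\psi,\psi\rangle .
\]
So $\|P\psi\|^2\ge\frac12$ on the event in the statement, if $c$ is small. On the other hand, $\esp\|P\car_{\Lambda+\gamma}\|_{\rm HS}^2=n_q(E)$ for every $\gamma$, and Minkowski's inequality gives
\[
\esp\|P\psi\|^2\le n_q(E)\Big(\sum_\gamma\|\psi\|_{L^2(\Lambda+\gamma)}\Big)^2.\qedhere
\]
\end{proof}

The upper bounds on $n_q$ now follow from two deterministic statements, proved in sections~\ref{S2} and~\ref{S3}. In the first, $\Gamma$ is the covariance of $u$ if it has one, $\Gamma=0$ otherwise, and $\ell=\ell(\Gamma)$.

\begin{Th}\label{T3}
Let $\eps\in(0,\frac14)$ and let $N\ge3$ be an integer. There is a finite family $\mathcal P$ of $N$-tuples $(Z_1,\dots,Z_N)$ with the following properties. In each tuple, the $Z_j$ are pairwise disjoint finite unions of rectangles, with areas $|Z_j|<(1+\eps)\ell/N$. For all large $L$ and every admissible $f$, some tuple in $\mathcal P$ satisfies
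\begin{equation}\label{count}
\#\big\{\gamma\in\Z^2\cap\sqrt L\,Z_j:\ m_\gamma(f)\ge e^{-jL/N}\big\}\ge(1-\eps)\frac{\ell L}N,\quad1\le j\le N.
\end{equation}
\end{Th}

\begin{Th}\label{T4}
Let $u$ have compact support and put $R=\sqrt{2L/b}$. As $L\to\infty$, uniformly in admissible $f$,
\[
\sum_{|\gamma|\le2R}\big(L+\ln m_\gamma(f)\big)_+\ge\frac{\pi L^2}b+\frac b3\Per(K)R^3-o(R^3).
\]
\end{Th}

We need one more piece of notation. Take orthonormal axes in which $\Gamma={\rm diag}(\alpha_1,\alpha_2)$, and set
\[
\beta_i=\sqrt{1+2b\alpha_i},\qquad B=\frac{2b}{\beta_1+\beta_2}\,{\rm diag}(\beta_2,\beta_1).
\]
Then $B^{-1}+\Gamma=\frac{1+\beta_1\beta_2}{2b}\,{\rm diag}(\beta_1/\beta_2,\beta_2/\beta_1)$. It follows that, for a scalar $\mu>0$,
\begin{equation}\label{B}
{\rm tr}\,B=2b,\qquad B+B\Gamma B=\mu\,{\rm Id},\qquad2\pi\sqrt{\det(B^{-1}+\Gamma)}=\ell(\Gamma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
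The function $\Phi$ is finite, non-negative and non-decreasing. Hence $I(\theta L)\ge\theta I(L)$ for $\theta\ge1$, and
\begin{equation}\label{lin}
I(L)/L\to-\ln\pro(\omega_0=0)\in(0,+\infty].
\end{equation}
So it is enough to prove \eqref{main} for every $\eta$ with an additional factor $1-\eta$ on the left and $1+\eta$ on the right.

\emph{The first inequality.} Let $\omega$ be $E$-favorable, with associated function $f$. By \eqref{fav}, for large $L$ every site counted in \eqref{count} satisfies
\[
\omega_\gamma\le e^{-(N-j-1)L/N}.
\]
Put $k=\lceil(1-\eps)\ell L/N\rceil$. For large $L$, the set $\sqrt LZ_j$ contains at most $(1+\eps)\ell L/N$ lattice points. One can therefore choose $k$ of them in at most $\exp(2\ell L\,\mathsf h(2\eps)/N)$ ways, where $\mathsf h(s)=-s\ln s-(1-s)\ln(1-s)$. We use the indices $j\le N-2$. Lemma~\ref{Lup}, a union bound and independence give
\begin{align*}
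\ln n_q(E)&\le C+2\ell L\,\mathsf h(2\eps)-k\sum_{j=1}^{N-2}\Phi\big((N-j-1)L/N\big)\\
&\le C+2\ell L\,\mathsf h(2\eps)-(1-\eps)\,\ell\,I\big((1-2/N)L\big).
\end{align*}
By \eqref{lin}, it remains to take $N$ large and $\eps$ small.

\emph{The second inequality.} The case $\Gamma=0$ follows from the case $\Gamma>0$ by continuity of $\ell$. So let $\Gamma>0$ and $\ln u(x)\le-\frac12\langle\Gamma^{-1}x,x\rangle+o(|x|^2)$. As ${\rm tr}\,B=2b$, the quadratic form of $b-B$ is harmonic. Hence there is $\lambda\in\mathbb C$ such that $f=e^{\lambda z^2-b|z|^2/4}$ satisfies $|f(x)|^2=e^{-\langle Bx,x\rangle/2}$. By \eqref{J}, $|Jf|\le C\langle x\rangle^q|f|$. Convolving two Gaussians, we get, for each $\eps\in(0,1)$,
\[
m_\gamma(f)\le C_\eps e^{-(1-\eps)p(\gamma)},\qquad p(x)=\tfrac12\big\langle(B^{-1}+\Gamma)^{-1}x,x\big\rangle .
\]
By \eqref{B}, $|\{p<t\}|=\ell(\Gamma)t$.

Set $s_\gamma=(1+\eps)L-(1-\eps)p(\gamma)$, and consider the event that $\omega_\gamma\le e^{-s_\gamma}$ whenever $s_\gamma>0$. On this event,
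\[
\sum_\gamma\omega_\gamma m_\gamma(f)\le C\sum_\gamma\min\big(E^{1+\eps},e^{-(1-\eps)p(\gamma)}\big)\le CLE^{1+\eps}=o(E).
\]
If $L$ is large, $s_\gamma>0$ and $x\in\Lambda+\gamma$, then $s_\gamma\le(1+2\eps)L-(1-\eps)p(x)$. So Lemma~\ref{Llow} yields
\[
-\ln n_q(E)\le C+\sum_{s_\gamma>0}\Phi(s_\gamma)\le C+\frac{\ell(\Gamma)}{1-\eps}\,I\big((1+2\eps)L\big).
\]
Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $R=\sqrt{2L/b}$ and
\[
X=\frac{\pi L^2}b+\frac b3\Per(K)R^3 .
\]
The claim is that $\ln n_q(E)=-\kappa X+o(R^3)$.

Set $Y_\gamma=(-\ln\omega_\gamma)_+$. By \eqref{fav} and Theorem~\ref{T4}, every $E$-favorable configuration satisfies $\sum_{|\gamma|\le2R}Y_\gamma\ge X-o(R^3)$. For $\theta=\kappa(1-1/L)$ we have $\esp\,e^{\theta Y_0}\le CL$, and the sum has $O(L)$ terms. Markov's inequality and Lemma~\ref{Lup} give
\[
\ln n_q(E)\le-\theta\big(X-o(R^3)\big)+O(L\ln L)=-\kappa X+o(R^3).
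\]

For the converse, put $\varrho(\gamma)=\max_{x\in K}(-b\,x\cdot\gamma)$. This function is non-negative, Lipschitz and homogeneous of degree one. By Cauchy's formula its integral over the unit circle is $b\Per(K)$. Comparing sums with integrals cell by cell, we find
\begin{equation}\label{sums}
\begin{gathered}
\sum_{|\gamma|\le R}\Big(L-\frac b2|\gamma|^2\Big)=\frac{\pi L^2}b+O(R^2),\\
\sum_{|\gamma|\le R}\varrho(\gamma)=\frac b3\Per(K)R^3+O(R^2).
\end{gathered}
\end{equation}
In the first sum, each interior cell gives an error $O(1)$, and each of the $O(R)$ boundary cells an error $O(R)$.

Take $f=e^{-b|z|^2/4}$, for which $m_\gamma(f)\le C\langle\gamma\rangle^{2q}e^{-b|\gamma|^2/2+\varrho(\gamma)}$. Set
\[
s_\gamma=L+(q+2)\ln L-\tfrac b2|\gamma|^2+\varrho(\gamma).
\]
This is positive only if $|\gamma|\le R+C$. Suppose that $\omega_\gamma\le e^{-s_\gamma}$ whenever $s_\gamma>0$. Then the sites $|\gamma|\le2R$ contribute $O(E/L)$ to $\sum\omega_\gamma m_\gamma(f)$, and the others contribute $O(E^2)$. By Lemma~\ref{Llow} and \eqref{sums},
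\[
-\ln n_q(E)\le C+\sum_{s_\gamma>0}(\kappa s_\gamma+C)\le\kappa X+O(L\ln L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P}]
Let $\omega_0$ be uniform on $[0,\omega_+]$, with $\omega_+$ so small that $M<2b$ for the single site potential $e^{-|x|^2/2}$. Given radii $0=r_0<r_1<\cdots$, define $u$ on $\{r_k\le|x|<r_{k+1}\}$ as $e^{-|x|^2/2}$ if $k$ is even and as $0$ if $k$ is odd. Let $u_k$ agree with $u$ for $|x|<r_k$ and be given by the $k$-th formula for all $|x|\ge r_k$. It depends only on $r_1,\dots,r_k$. By \eqref{power}, the ratio $\ln n_q^{u_k}(E)/\ln^2E$ tends to $-\ell({\rm Id})/2$ for even $k$ and to $-\ell(0)/2$ for odd $k$.

Start with $r_1=1$. Given $r_1,\dots,r_k$, pick $E_k<1/k$ such that this ratio is within $1/k$ of its limit on $(0,2E_k]$. Then pick $r_{k+1}>r_k+1$ so large that, whatever the later radii, the random potentials built from $u$ and $u_k$ differ by at most $E_k/2$ in the supremum norm. By \eqref{mono} and the first assertion of Lemma~\ref{Lup},
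\[
n_q^{u_k}(E_k/2)\le n_q^u(E_k)\le n_q^{u_k}(2E_k).
\]
Hence $\ln n_q^u(E_k)/\ln^2E_k$ has different limits along even and odd $k$.
\end{proof}

\section{The proof of Theorem~\ref{T3}}\label{S2}

For $f=Fe^{-b|z|^2/4}\ne0$, the function $h=\ln|F|^2$ is subharmonic. Let $\bar h(x)$ be its mean over $D(x,r)$. By \eqref{local},
\begin{equation}\label{loc2}
\ln\int_{D(x,2r)}|Jf|^2\ge\sup_{D(x,r)}\ln|f|^2-C\ge\bar h(x)-\frac b2|x|^2-C .
\end{equation}
In particular, as $u\ge c$ on $D(0,2r)$,
\begin{equation}\label{mlow}
\ln m_\gamma(f)\ge\bar h(\gamma)-\frac b2|\gamma|^2-C .
\end{equation}
We shall also use Poincar\'e's inequality in the form
\begin{equation}\label{poinc}
\int_{D(x,\rho)}|h-\bar h(x)|\le C_\rho\int_{D(x,\rho)}|\nabla h|,\qquad\rho\ge r .
\end{equation}

We recall the compactness theorem for subharmonic functions \cite[Theorems 3.2.12 and 3.2.13]{H}. Let $(\phi_k)$ be subharmonic in $\R^2$ and locally uniformly bounded above, and suppose that it does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $W^{1,1}_{\rm loc}$ to a subharmonic function $\phi$, and along it
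\begin{equation}\label{hartogs}
\limsup_k\,\sup_{\mathcal K}\phi_k\le\sup_{\mathcal K}\phi\qquad\text{for every compact set }\mathcal K .
\end{equation}

\begin{Le}\label{Lcomp}
Let $L_k\to\infty$, let $f_k$ be admissible, and put $\phi_k(\xi)=L_k^{-1}h_k(\sqrt{L_k}\,\xi)$. Along a subsequence, $\phi_k$ converges in $W^{1,1}_{\rm loc}$ to a subharmonic function $\phi$ satisfying \eqref{hartogs} and
\[
\phi(\xi)\le\tfrac b2|\xi|^2,\qquad\phi(0)=0.
\]
Moreover, for any invertible matrix $T$, the step functions
\[
\phi_k^T(\xi)=L_k^{-1}\bar h_k(T\gamma)\quad\text{for }\sqrt{L_k}\,\xi\in\Lambda+\gamma,\ \gamma\in\Z^2,
\]
converge to $\phi\circ T$ in $L^1_{\rm loc}$.
\end{Le}

\begin{proof}
Admissibility gives $\phi_k\le\frac b2|\xi|^2+o(1)$ locally uniformly, and $\phi_k(\xi_k)\ge0$ at points $\xi_k\to0$. So the compactness theorem applies. The bound $\phi\le\frac b2|\xi|^2$ holds almost everywhere, hence everywhere by the sub-mean value inequality. Applying \eqref{hartogs} to small disks and using upper semicontinuity, we get $\phi(0)\ge0$.

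Choose $\rho\ge r$ with $T\Lambda\subset D(0,\rho)$, and sum \eqref{poinc} over the disks $D(T\gamma,\rho)$, which have bounded overlap. After rescaling we find, for each $a>0$ and a suitable $a'$,
\[
\|\phi_k^T-\phi_k\circ T\|_{L^1(D(0,a))}\le CL_k^{-1/2}\|\nabla\phi_k\|_{L^1(D(0,a'))}\to0 .\qedhere
\]
\end{proof}

The next lemma is the isoperimetric input. Its proof follows \cite{T,NT}.

\begin{Le}\label{Liso}
Let $\mu>0$. Suppose that $w\le0$, $w(0)=0$ and that $w+\frac\mu2|\xi|^2$ is subharmonic in $\R^2$. Then $|\{w>-t\}|\ge2\pi t/\mu$ for all $t>0$.
\end{Le}

\begin{proof}
We may assume that $|\{w>-t\}|<\infty$, so that $g=(w+t)_+$ is integrable. Let $\chi_\eps$ be a non-negative radial mollifier supported in $D(0,\eps)$, and set $w_\eps=w*\chi_\eps-\frac\eps2|\xi|^2$. This function is smooth and tends to $-\infty$ at infinity. It satisfies $\Delta w_\eps\ge-2(\mu+\eps)$ and $w_\eps(0)\ge-\mu\eps^2$.

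For a regular value $s<w_\eps(0)$, the set $\Omega_s=\{w_\eps>s\}$ is non-empty, bounded and smooth. The isoperimetric inequality, the Cauchy--Schwarz inequality and the divergence theorem give
\[
4\pi|\Omega_s|\le\int_{\partial\Omega_s}|\nabla w_\eps|\int_{\partial\Omega_s}\frac1{|\nabla w_\eps|}\le2(\mu+\eps)|\Omega_s|\int_{\partial\Omega_s}\frac1{|\nabla w_\eps|}.
\]
Let $0<t'<t$. By Sard's theorem and the coarea formula,
\[
|\Omega_{-t'}|\ge\frac{2\pi(t'-\mu\eps^2)}{\mu+\eps}.
\]
On the other hand, $\Omega_{-t'}\subset\{g*\chi_\eps>t-t'\}$, whence
\[
|\Omega_{-t'}|\le|\{w>-t\}|+\frac{\|g*\chi_\eps-g\|_{L^1}}{t-t'} .
\]
Let $\eps\to0$ and then $t'\to t$.
\end{proof}

We now prove Theorem~\ref{T3}. With $B$ as in \eqref{B}, set $S=1+\Gamma B$, $T=S^{-1}$ and
\[
d(x)=\tfrac12\big\langle(b+B\Gamma B)Tx,Tx\big\rangle .
\]
We claim that, as $|\gamma|\to\infty$, uniformly in $f$,
\begin{equation}\label{mlow2}
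\ln m_\gamma(f)\ge\bar h(T\gamma)-d(\gamma)-o(|\gamma|^2).
\end{equation}
For $\Gamma=0$ this follows from \eqref{mlow}. For $\Gamma>0$ we have $\gamma-T\gamma=\Gamma BT\gamma$, and the matrix $\Gamma BT$ is invertible. Hence, for $x\in D(T\gamma,2r)$,
\[
\ln u(x-\gamma)\ge-\tfrac12\langle B\Gamma BT\gamma,T\gamma\rangle-o(|\gamma|^2).
\]
Together with \eqref{loc2} at the point $T\gamma$, this gives \eqref{mlow2}.

Enumerate all $N$-tuples of pairwise disjoint finite unions of rectangles with rational vertices, each union having area less than $(1+\eps)\ell/N$. Suppose that the theorem fails. Then there are $L_k\to\infty$ and admissible $f_k$ such that none of the first $k$ tuples satisfies \eqref{count} for $(L_k,f_k)$. Pass to a subsequence as in Lemma~\ref{Lcomp}, and put $w=\phi\circ T-d$. The function
\[
w(S\xi)=\phi(\xi)-\tfrac12\langle(b+B\Gamma B)\xi,\xi\rangle
\]
is non-positive and vanishes at $0$. By \eqref{B}, ${\rm tr}(b+B\Gamma B)=2\mu$, so Lemma~\ref{Liso} applies to $w\circ S$. Also by \eqref{B}, $BS=\mu\,{\rm Id}$, and therefore $B^{-1}+\Gamma=SB^{-1}=S^2/\mu$. Thus
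\[
|\{w>-t\}|\ge\frac{2\pi t}\mu\det S=2\pi t\sqrt{\det(B^{-1}+\Gamma)}=\ell t,\qquad t>0 .
\]

We can therefore choose, one after the other, disjoint measurable sets $W_j\subset\{w>-j/N\}$ of area $\ell/N$, for $1\le j\le N$. Approximating them in measure, we find a tuple $(Z_j)$ in our list with $0\notin\overline{Z_j}$ and $|Z_j\triangle W_j|<\eps\ell/(2N)$.

For $\xi\in\R^2$, let $\gamma_k(\xi)\in\Z^2$ be defined by $\sqrt{L_k}\,\xi\in\Lambda+\gamma_k(\xi)$. By \eqref{mlow2}, uniformly for $\xi\in Z_j$,
\[
L_k^{-1}\ln m_{\gamma_k(\xi)}(f_k)\ge\phi_k^T(\xi)-d(\xi)-o(1).
\]
The right hand side converges to $w$ in $L^1(Z_j)$. So the subset of $Z_j$ on which the left hand side exceeds $-j/N$ has area at least
\[
|Z_j\cap W_j|-o(1)\ge(1-\eps/2)\ell/N-o(1).
\]
Each rescaled cell has area $1/L_k$, and only $O(\sqrt{L_k})$ of them meet $\partial Z_j$. Hence this one tuple satisfies \eqref{count} for all large $k$ in the subsequence. This contradiction proves Theorem~\ref{T3}.\qed

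\section{The proof of Theorem~\ref{T4}}\label{S3}

Suppose that the theorem fails. Then there are $c_0>0$, $L_k\to\infty$ and admissible $f_k$ such that, omitting the index $k$,
\begin{equation}\label{contra}
\sum_{|\gamma|\le2R}\big(L+\ln m_\gamma(f)\big)_+\le\frac{\pi L^2}b+\Big(\frac b3\Per(K)-c_0\Big)R^3 .
\end{equation}
Pass to a subsequence as in Lemma~\ref{Lcomp}, and set $R_0=\sqrt{2/b}$, so that $R=R_0\sqrt L$.

\smallskip\noindent\emph{Step 1: $\phi$ vanishes on $D(0,R_0)$.}
Divide \eqref{contra} by $L^2$. Using \eqref{mlow} and Lemma~\ref{Lcomp} with $T={\rm Id}$, we obtain
\[
\int_{D(0,2R_0)}\Big(1+\phi-\frac b2|\xi|^2\Big)_+d\xi\le\frac\pi b .
\]
Since $\phi(0)=0$, the sub-mean value inequality gives
\[
\int_{D(0,R_0)}\Big(1+\phi-\frac b2|\xi|^2\Big)d\xi\ge\int_{D(0,R_0)}\Big(1-\frac b2|\xi|^2\Big)d\xi=\frac\pi b .
\]
So $\phi\le\frac b2|\xi|^2-1$ almost everywhere, hence everywhere, in the annulus $R_0<|\xi|<2R_0$. By the maximum principle, $\phi\le\frac b2\rho^2-1$ on $\overline{D(0,\rho)}$ for each $\rho\in(R_0,2R_0)$. Letting $\rho\downarrow R_0$, we see that $\phi\le0$ on $D(0,R_0)$. As $\phi(0)=0$, it vanishes there.

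We now use \eqref{hartogs} and the convergence of $\nabla\phi_k$ on $\overline{D(0,\rho)}$, and let $\rho\downarrow R_0$. This gives
\begin{equation}\label{small}
\sup_{D(0,R+3)}h\le o(R^2),\qquad\int_{D(0,R+3)}|\nabla h|=o(R^3).
\end{equation}
Moreover, each zero of $F$ contributes a mass $4\pi/L$ to the positive measure $\Delta\phi_k$, and these measures tend to $0$ in the sense of distributions on $D(0,R_0)$. Therefore
\begin{equation}\label{zeros}
F\text{ has }o(R^2)\text{ zeros in }D(0,\theta R),\text{ for each fixed }\theta<1 .
\end{equation}

\smallskip\noindent\emph{Step 2: the contribution of $\bar h$.}
Let $y\in\Lambda$ satisfy $|f(y)|=1$. Then $h(y)\ge0$, so $\int_{D(y,R+2)}h\ge0$. The union $\mathcal D$ of the cells $\Lambda+\gamma$ with $|\gamma|\le R$ lies in $D(y,R+2)\subset D(0,R+3)$, and $|D(y,R+2)\setminus\mathcal D|=O(R)$. The first bound in \eqref{small} thus gives $\int_{\mathcal D}h\ge-o(R^3)$. By \eqref{poinc} with $\rho=1$ and the second bound in \eqref{small},
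\begin{equation}\label{hbar}
\sum_{|\gamma|\le R}\bar h(\gamma)\ge\int_{\mathcal D}h-C\int_{D(0,R+3)}|\nabla h|\ge-o(R^3).
\end{equation}

\smallskip\noindent\emph{Step 3: improving \eqref{mlow} at most sites.}
Let $K\subset D(0,a)$ and fix a small $\eps>0$. Below, the constants $C$ do not depend on $\eps$. Call $\gamma\in\Z^2$ \emph{good} if
\begin{itemize}
\item $\sqrt\eps R\le|\gamma|\le(1-\eps)R$,
\item $F$ has no zero in $D(\gamma,3a)$,
\item $|\nabla h|\le\eps R$ on $D(\gamma,2a)$.
\end{itemize}
Under the second condition, $\nabla h$ is harmonic in $D(\gamma,3a)$, so that
\[
\sup_{D(\gamma,2a)}|\nabla h|\le C\int_{D(\gamma,3a)}|\nabla h| .
\]
By \eqref{small} and \eqref{zeros}, all but $o(R^2)$ of the sites satisfying the first condition are good. Since $0\le\varrho(\gamma)\le C|\gamma|$, \eqref{sums} gives
\begin{equation}\label{good}
\sum_{\gamma\text{ good}}\varrho(\gamma)\ge\frac b3\Per(K)R^3-C\eps R^3-o(R^3).
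\end{equation}

Let $\gamma$ be good, $z\in D(\gamma,a)$ and $R$ large. On the circle of radius $1/(\eps R)$ about $z$ we have $|F|\le2|F(z)|$. Cauchy's estimates yield $|F^{(j)}(z)|\le2\,j!\,(\eps R)^j|F(z)|$. As $|z|\ge\sqrt\eps R/2$, expanding the power in \eqref{J} gives
\[
\Big|\Big(\partial_z-\frac{b\bar z}2\Big)^qF(z)\Big|\ge\big(1-C\sqrt\eps\big)\Big|\frac{bz}2\Big|^q|F(z)| .
\]
Thus, if $\eps$ is small and $R$ is large, $|Jf|\ge|f|$ on $D(\gamma,a)$; for $q=0$ this is trivial. On the same disk, $h\ge\bar h(\gamma)-2a\eps R$. Hence
\[
m_\gamma(f)\ge e^{\bar h(\gamma)-2a\eps R}\int u(x)e^{-b|x+\gamma|^2/2}dx .
\]
The maximum defining $\varrho(\gamma)$ is attained on the essential support of $u$. By compactness, for each $\rho>0$, the integral of $u$ over $D(x,\rho)$ is bounded away from $0$ as $x$ ranges over that support. Consequently, as $|\gamma|\to\infty$,
\[
\ln\int u(x)e^{-b|x+\gamma|^2/2}dx\ge-\frac b2|\gamma|^2+\varrho(\gamma)-o(|\gamma|).
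\]
For large $R$, every good site therefore satisfies
\begin{equation}\label{mgood}
\ln m_\gamma(f)\ge\bar h(\gamma)-\frac b2|\gamma|^2+\varrho(\gamma)-C\eps R .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Apply \eqref{mgood} at the good sites and \eqref{mlow} at the other sites with $|\gamma|\le R$. By \eqref{sums}, \eqref{hbar} and \eqref{good},
\[
\sum_{|\gamma|\le R}\big(L+\ln m_\gamma(f)\big)\ge\frac{\pi L^2}b+\frac b3\Per(K)R^3-C\eps R^3-o(R^3).
\]
For $C\eps<c_0$ this contradicts \eqref{contra}. Theorem~\ref{T4} is proved.\qed

\end{document}
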